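\documentclass[11pt,reqno]{amsart}
\usepackage{fullpage,amsmath,amssymb,amsthm,enumitem}

\newcommand{\N}{\mathbb N}
\newcommand{\Z}{\mathbb Z}
\newcommand{\Q}{\mathbb Q}
\newcommand{\R}{\mathbb R}
\newcommand{\OO}{\mathcal O}
\newcommand{\JJ}{\mathcal J}
\newcommand{\fb}{\mathfrak b}
\newcommand{\fc}{\mathfrak c}
\newcommand{\fq}{\mathfrak q}
\newcommand{\sP}{\#\mathrm P}
\newcommand{\pP}{\oplus\mathrm P}
\DeclareMathOperator{\sgn}{sgn}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem*{rem*}{Remark}
\numberwithin{equation}{section}

\title{A complexity dichotomy for Eisenstein--type series\\ and indefinite theta functions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
The $n$-th Fourier coefficient of a modular form of level one can be computed in polynomial time from the factorization of $n$. We show that a non-zero shadow can make the same task $\sP$-complete. For theta series of signature $(1,1)$ with quasi-polynomial weights on rational cones, we prove a dichotomy with an explicit criterion: the coefficients are either computable in polynomial time or $\sP$-complete under randomized reductions. Binary Zwegers theta functions with non-zero correction term fall into the second case, as do the partition traces attached to Dyson's rank. For every non-zero Eisenstein--type series $f_k$ of Bringmann, Pandey, and van Ittersum, the parity of the coefficients is $\pP$-complete.
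\end{abstract}
\maketitle

\section{Introduction and statement of results}

Bringmann, Pandey, and van Ittersum \cite{BPI} attached to the partition rank a sequence of $q$-series that resemble Eisenstein series in their constant terms, their integrality, and their differential equations. We ask whether the coefficients of these series can also be computed like those of Eisenstein series. They cannot, unless the polynomial hierarchy collapses. The obstruction is the same one that prevents such series from being modular.

\subsection{Background}
The \emph{rank} of a partition is its largest part minus its number of parts \cite{Dys}. Let $N(m,n)$ count the partitions of $n$ of rank $m$, and put
\[
R(\zeta;q):=\sum_{m,n}N(m,n)\zeta^mq^n,\qquad (q)_\infty:=\prod_{n\ge1}(1-q^n).
\]
The \emph{Eisenstein--type series} $f_k$ of \cite{BPI} vanish for odd $k$. For even $k$ they are determined by
\begin{equation}\label{eq:f}
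(q)_\infty R(e^z;q)=\exp\Bigg(2\sum_{k\ge2\text{ even}}\left(f_k+\frac{B_k}{2k}\right)\frac{z^k}{k!}\Bigg),
\end{equation}
where $B_k$ is the $k$-th Bernoulli number. We write $c_k(n)$ for the coefficient of $q^n$ in $f_k$. For $a,b\in\N$ and even $\ell\ge2$, set
\begin{equation}\label{eq:g}
g_{a,b,\ell}:=\sum_{\substack{n,m\ge1\\ an>bm}}(an-bm)^{\ell-1}q^{nm}-\sum_{\substack{n,m\ge1\\ n>abm}}(n-abm)^{\ell-1}q^{nm}.
\end{equation}
The series $g_\ell$ of \cite{BPI} is $g_{2,3,\ell}$ plus a constant. It is shown there that $f_2=g_2$, and that the partition traces of the $f_k$, which express the rank moments, are non-zero rational multiples of the $g_\ell$. Related families and inversion formulas appear in \cite{BPI2,KKL,Rau}.

The corresponding traces for the crank are quasimodular forms \cite{AGOS}. Such forms are linear combinations of derivatives of modular forms and of the Eisenstein series of weight two. Hence the work of Edixhoven, Couveignes, and their collaborators \cite[Chapter 15]{EC} gives the following.

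\begin{thm}\label{thm:EC}
Fix a quasimodular form on $\mathrm{SL}_2(\Z)$ with rational coefficients. Given $n$ and its prime factorization, the $n$-th coefficient can be computed in time polynomial in $\log n$.
\end{thm}

This rests on Hecke operators and Galois representations. It is observed in \cite[Section 6]{BPI} that $f_k$ is not a Hecke eigenform, which leaves open whether some other structure could play the same role.

\subsection{Main results}
Throughout, the input for computing an $n$-th coefficient is $n$ in binary \emph{together with its prime factorization}. The difficulty of factoring therefore plays no part.

The class $\sP$ consists of the functions that count the accepting paths of a nondeterministic polynomial-time machine, and $\pP$ consists of their parities. We call a function \emph{$\sP$-complete} if two conditions hold. First, it can be computed in polynomial time with a $\sP$ oracle. Second, with the function as an oracle, every element of $\sP$ can be computed by a randomized algorithm that never errs and runs in expected polynomial time. We define \emph{$\pP$-complete} in the same way. Let $D:=q\frac{d}{dq}$.

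\begin{thm}\label{thm:rank}
\hspace{0cm}
\begin{enumerate}[leftmargin=*,label={\normalfont(\arabic*)}]
\item For every even $k\ge2$, the function $n\mapsto c_k(n)\bmod 2$ is $\pP$-complete.
\item Let $h$ be a non-trivial rational linear combination of the series $D^jg_\ell$, with $j\ge0$ and $\ell\ge2$ even. Then the coefficient function of $h$ is $\sP$-complete. This remains true after adding to $h$ a quasimodular form as in Theorem~\ref{thm:EC}.
\end{enumerate}
\end{thm}

By Toda's theorem \cite{Tod}, a polynomial-time algorithm for the parity of the coefficients of a single $f_k$ would place the polynomial hierarchy, and in particular $\mathrm{NP}$, inside $\mathrm{BPP}$.

The phenomenon is not special to the rank. Let $B$ be an integral symmetric bilinear form of signature $(1,1)$ on $\Z^2$, and put $Q(\nu):=\frac12B(\nu,\nu)$. Take $\mathbf a,\mathbf b,\mathbf c_1,\mathbf c_2\in\Q^2$ with $Q(\mathbf c_j)<0$ and $B(\mathbf c_1,\mathbf c_2)<0$. With $q=e^{2\pi i\tau}$, consider
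\begin{equation}\label{eq:Zw}
\vartheta(\tau):=\sum_{\nu\in\mathbf a+\Z^2}\big(\sgn B(\mathbf c_1,\nu)-\sgn B(\mathbf c_2,\nu)\big)e^{2\pi iB(\nu,\mathbf b)}q^{Q(\nu)}.
\end{equation}
Zwegers \cite{Zw} constructed a completion $\widehat\vartheta$ that transforms with weight one (see Subsection~\ref{ss:Zw}).

\begin{thm}\label{thm:Zw}
If $\widehat\vartheta\neq\vartheta$, then the coefficient function of $\vartheta$ is $\sP$-complete. If $\widehat\vartheta=\vartheta$, then it can be computed in expected polynomial time.
\end{thm}

For these series we thus have a converse to Theorem~\ref{thm:EC}: unless all of $\sP$ is efficiently computable, efficiently computable coefficients force modularity.

Both results come from a general dichotomy. Let $K$ be $\Q\times\Q$ or a real quadratic field, with maximal order $\OO$, embedded in the ring $\R^2$ as usual. For $x=(x_1,x_2)$, put $x':=(x_2,x_1)$ and $\mathrm Nx:=x_1x_2$. On $\R_{>0}^2$, put $\theta(x):=\log(x_1/x_2)$. Let $K_+:=K\cap\R_{>0}^2$. A \emph{rational ray} is a ray through an element of $K_+$, and $\theta$ is constant on it.

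A function $J\colon K\to\Q$ is a \emph{quasi-polynomial of period $M$} if it vanishes outside $M^{-1}\OO$ and agrees on each coset $\gamma+M\OO$ with a polynomial $J_\gamma$. We view $J_\gamma$ as a polynomial on $\R^2$. It does not depend on the choice of $M$.

Let $W$ be a finite set of rational rays, called \emph{walls}, and let $J_0$ and $J_w$ ($w\in W$) be quasi-polynomials. The associated \emph{wall series} is
\begin{equation}\label{eq:wall}
\sum_{n}c(n)q^n:=\sum_{\alpha\in K_+}\Phi(\alpha)q^{\mathrm N\alpha},\qquad
\Phi(\alpha):=J_0(\alpha)+\sum_{w\in W}J_w(\alpha)\sgn\big(\theta(\alpha)-\theta(w)\big).
\end{equation}
The exponents $n$ are rational with bounded denominator. If $K$ is a field, we require $J_0=0$ and $\sum_wJ_w=0$. Then $\Phi(\alpha)=0$ for large $|\theta(\alpha)|$, so $c(n)$ is a finite sum.

Let $G$ be the group of the maps $x\mapsto ux$ and $x\mapsto ux'$ with $u\in K_+$ and $\mathrm Nu=1$. These have determinant $1$ and $-1$, respectively. The stabilizer of the ray through $\alpha\in K_+$ has order two and is generated by $x\mapsto(\alpha/\alpha')x'$. We define the \emph{jump} at $v\in W$ to be the quasi-polynomial
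\begin{equation}\label{eq:jump}
\JJ_v:=\sum_{w\in W}\ \sum_{\substack{g\in G\\ gv=w}}\det(g)\,J_w\circ g.
\end{equation}

\begin{thm}\label{thm:main}
Let $c$ be the coefficient function of a wall series.
\begin{enumerate}[leftmargin=*,label={\normalfont(\arabic*)}]
\item If $\JJ_v=0$ for all $v\in W$, then $c$ can be computed in polynomial time.
\item Otherwise, $c$ is $\sP$-complete. The reduction makes a bounded number of oracle queries.
\end{enumerate}
\end{thm}

The criterion can be evaluated for the whole family \eqref{eq:g}, whose study was proposed in \cite[Section 6]{BPI}.

\begin{cor}\label{cor:ab}
The coefficient function of $g_{a,b,\ell}$ can be computed in polynomial time if $a=1$ or $b=1$. It is $\sP$-complete if $a,b\ge2$.
\end{cor}

\begin{rem*}\hspace{0cm}
\begin{enumerate}[leftmargin=*,label={\rm(\arabic*)}]
\item Encoding a subset sum problem in the logarithms of primes is a known idea. It underlies the folklore proof that detecting a divisor in a \emph{prescribed} interval is $\mathrm{NP}$-hard under randomized reductions, which we recall from a discussion by P.~Shor on Theoretical Computer Science Stack Exchange. Here the walls are fixed, different walls may cancel, the weights may vanish on the walls, and $K$ may be a field. Without the factorization, even eigenform coefficients are as hard as factoring \cite{BC}, but that is a different phenomenon.
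\item We do not obtain a dichotomy for the whole algebra generated by the $f_k$. Nor do we prove hardness for the coefficients of mock theta functions themselves, as opposed to their products with theta functions. See Section~\ref{sec:q}.
\end{enumerate}
\end{rem*}

\subsection{Structure of the paper}
Section~\ref{sec:pre} collects facts on subset sums, primes in small boxes, quadratic fields, and Zwegers' completion. We prove Theorem~\ref{thm:main} in Section~\ref{sec:main} and deduce the other results in Section~\ref{sec:app}. Sections~\ref{sec:ex} and~\ref{sec:q} contain examples and open problems.

\section{Preliminaries}\label{sec:pre}

\subsection{Subset sums}
Every function in $\sP$ reduces to the problem of counting the subsets of given positive integers that have a given sum, and the reduction preserves the count \cite{Sim,Val}. For integers $a_1,\dots,a_r$ and $S\subseteq\{1,\dots,r\}$, write $a(S):=\sum_{i\in S}a_i$. We call an instance $(a_1,\dots,a_r;A)$ \emph{balanced} if $r=2h+1$, $0<A\le\sum_i a_i$, and $a(S)=A$ implies $|S|=h$.

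\begin{lem}\label{lem:ss}
Every subset sum instance can be turned in polynomial time into a balanced one with the same number of solutions.
\end{lem}

\begin{proof}
Let the instance be $(b_1,\dots,b_h;T)$. We may assume that $0\le T<\Lambda:=1+\sum_ib_i$. Put $A:=T+\Lambda\sum_{i=1}^h4^i$. Take the $2h$ numbers $b_i+4^i\Lambda$ and $4^i\Lambda$, together with $A+1$. The last number lies in no solution. Reducing modulo $\Lambda$ and then comparing digits in base four, we see that the solutions contain exactly one number from each pair, with the chosen $b_i$ summing to $T$.
\end{proof}

\subsection{Primes in small boxes}
Fix $M\in\N$. We call $\pi\in\OO\cap K_+$ \emph{good} if $\pi\equiv1\pmod{M^2}$ and $\mathrm N\pi$ is prime. If $K=\Q\times\Q$, we require in addition that $\pi=(p,1)$. Part (1) of the next lemma is Hoheisel's theorem for a fixed progression \cite{Mon}. Part (2) is its analogue for Hecke characters \cite{Col,Duk}.

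\begin{lem}\label{lem:primes}
There is $\kappa\in(0,\frac12)$ such that the following hold for large $X$ and $X^{-\kappa}\le\varepsilon\le1$.
\begin{enumerate}[leftmargin=*,label={\normalfont(\arabic*)}]
\item The interval $[X,(1+\varepsilon)X]$ contains $\gg\varepsilon X/\log X$ primes $p\equiv1\pmod{M^2}$.
\item Let $K$ be a field and let $x$ lie in a fixed compact subset of $\R_{>0}^2$. Then the box $\prod_{j=1}^2[x_jX,(1+\varepsilon)x_jX]$ contains $\gg\varepsilon^2X^2/\log X$ good elements.
\end{enumerate}
\end{lem}

We can therefore find good elements in these regions in expected time polynomial in $\log X$, by sampling lattice points and testing primality \cite{AKS}. We can also require them to avoid polynomially many given norms, and the zero set of a given non-zero polynomial of bounded degree (in one variable in case (1)). Indeed, such a polynomial vanishes at $O(1)$ points of the interval, or at $O(\varepsilon X)$ lattice points of the box.

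\subsection{Computing in a fixed quadratic field}\label{ss:alg}
Ideals $\fb$ and $\fc$ coprime to $M$ lie in the same \emph{narrow ray class} modulo $M^2$ if $\fb=\beta\fc$ for some $\beta\in K_+$ with $\beta\equiv1\pmod{M^2}$. Here the congruence is understood locally at the primes dividing $M$. There are finitely many such classes.

Let $K$ and $M$ be fixed. The prime ideals above a given prime can be found in polynomial time, because square roots of a fixed integer modulo $p$ can \cite{Sch}. The narrow ray class of an ideal, an element $\beta$ as above, and a generator of a principal ideal can be found in polynomial time by reduction of binary quadratic forms \cite[Chapter 5]{Coh}. For $K=\Q\times\Q$ these statements are immediate.

\subsection{Zwegers' completion}\label{ss:Zw}
Let $y:=\operatorname{Im}(\tau)$ and $E(u):=2\int_0^ue^{-\pi s^2}ds$. The completion $\widehat\vartheta$ is obtained from \eqref{eq:Zw} by replacing
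\[
\sgn B(\mathbf c_j,\nu)\qquad\text{with}\qquad E\!\left(\frac{B(\mathbf c_j,\nu)}{\sqrt{-Q(\mathbf c_j)}}\sqrt y\right).
\]
By \cite[Chapter 2]{Zw}, it transforms with weight one under a congruence subgroup.

\section{Wall series and the proof of Theorem~\ref{thm:main}}\label{sec:main}

\subsection{Separating the primes that divide the period}
Choose a common period $M$ of $J_0$ and the $J_w$ that is divisible by the discriminant of $K$. Only finitely many $g\in G$ map a wall to a wall. We enlarge $M$ so that the corresponding elements $u$ are units at all primes not dividing $M$. Every multiple of $M$ has the same properties.

For $\gamma\in K_+$ and $x\in\R_{>0}^2$, put
\[
\Phi_\gamma(x):=J_{0,\gamma}(x)+\sum_{w\in W}J_{w,\gamma}(x)\sgn\big(\theta(x)-\theta(w)\big).
\]
Let $m$ be a positive rational number composed of primes dividing $M$, and let $\fc$ be an integral ideal coprime to $M$. We write $\Gamma(m,\fc)$ for the set of $\gamma\in K_+$ of norm $m\,\mathrm N\fc$ such that the prime-to-$M$ part of $\gamma\OO$ is $\fc$. Define
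\begin{equation}\label{eq:F}
F_{m,\fc}(x):=\sum_{\gamma\in\Gamma(m,\fc)}\Phi_\gamma(\gamma x)+\sum_{\gamma\in\Gamma(m,\fc')}\Phi_\gamma(\gamma x').
\end{equation}
Only $\gamma\in M^{-1}\OO$ contribute. The sums are therefore finite if $K=\Q\times\Q$, and locally finite in $\theta(x)$ if $K$ is a field.

Call $t\in\R$ a \emph{break} if one of the sign functions in a term of \eqref{eq:F} with $\gamma\in M^{-1}\OO$ changes at $\theta(x)=t$. The breaks form a discrete set, which is finite if $K=\Q\times\Q$. Between breaks, $F_{m,\fc}$ is a polynomial of bounded degree. At a break it is the average of the two neighboring polynomials. Let $\Delta_t$ be the polynomial just to the right of $t$ minus the polynomial just to the left of $t$.

\begin{lem}\label{lem:unfold}
Let $n_1\in\N$ be coprime to $M$. For an integral ideal $\fb$ of norm $n_1$, put $s(\fb):=\sum_{\alpha\in\Gamma(m,\fb)}\Phi(\alpha)$. Then
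\[
c(mn_1)=\sum_{\mathrm N\fb=n_1}s(\fb).
\]
If $\fb=\beta\fc$ with $\beta\in K_+$ and $\beta\equiv1\pmod{M^2}$, then $s(\fb)+s(\fb')=F_{m,\fc}(\beta)$.
\end{lem}

\begin{proof}
For the first identity, sort the $\alpha$ in \eqref{eq:wall} by the prime-to-$M$ part of $\alpha\OO$.

For the second, note that $\gamma\mapsto\beta\gamma$ is a bijection from $\Gamma(m,\fc)$ to $\Gamma(m,\fb)$. Both $\gamma$ and $\beta\gamma$ are integral away from $M$, and $\beta$ is a unit at the primes dividing $M$. Hence $\gamma\in M^{-1}\OO$ if and only if $\beta\gamma\in M^{-1}\OO$, and in that case $\beta\gamma-\gamma\in M\OO$. Thus $\Phi(\beta\gamma)=\Phi_\gamma(\gamma\beta)$. The same argument applies to $\fb'=\beta'\fc'$.
\end{proof}

The next lemma explains the definition \eqref{eq:jump}.

\begin{lem}\label{lem:jump}
If $\gamma_0\in\Gamma(m,\fc)$, $v\in W$, and $t=\theta(v)-\theta(\gamma_0)$, then
\[
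\Delta_t(x)=2\JJ_{v,\gamma_0}(\gamma_0x).
\]
Moreover, if all jumps vanish, then $F_{m,\fc}$ is a polynomial on $\R_{>0}^2$.
\end{lem}

\begin{proof}
Since $\theta(x')=-\theta(x)$, we have for every $t$
\begin{equation}\label{eq:Delta}
\Delta_t(x)=2\sum_{\substack{\gamma\in\Gamma(m,\fc),\ w\in W\\ \theta(\gamma)+t=\theta(w)}}J_{w,\gamma}(\gamma x)
-2\sum_{\substack{\gamma\in\Gamma(m,\fc'),\ w\in W\\ \theta(\gamma)-t=\theta(w)}}J_{w,\gamma}(\gamma x').
\end{equation}
To a pair $(\gamma,w)$ in the first sum we attach $g(x)=(\gamma/\gamma_0)x$. To a pair in the second sum we attach $g(x)=(\gamma/\gamma_0')x'$. In both cases $g\in G$, $gv=w$, and $g\gamma_0=\gamma$. Conversely, by the choice of $M$, every $g\in G$ with $gv\in W$ arises in this way from the pair $(g\gamma_0,gv)$.

The term attached to $g$ is $2\det(g)J_{w,g\gamma_0}(g(\gamma_0x))$. Since $(J_w\circ g)_{\gamma_0}=J_{w,g\gamma_0}\circ g$, the formula follows.

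Now suppose that all jumps vanish. Then $\Delta_t=0$ whenever the first sum in \eqref{eq:Delta} is non-empty. Because $F_{m,\fc}(x)=F_{m,\fc'}(x')$, the same holds whenever the second sum is non-empty. So $\Delta_t=0$ for all $t$.
\end{proof}

\subsection{Vanishing jumps}
There may be too many ideals of norm $n_1$ to list. However, a polynomial can be summed over them one prime at a time.

\begin{proof}[Proof of Theorem~\ref{thm:main}~(1)]
Write $n=mn_1$ as above. If this is impossible, then $c(n)=0$. Fix integral representatives $\fc$, including $\OO$, of the narrow ray classes modulo $M^2$. For each $\fb$ of norm $n_1$, write $\fb=\beta_\fb\fc$ as in Subsection~\ref{ss:alg}. Lemma~\ref{lem:unfold} gives
\begin{equation}\label{eq:easy}
2c(n)=\sum_\fc\ \sum_{\substack{\mathrm N\fb=n_1\\ \fb\sim\fc}}F_{m,\fc}(\beta_\fb),
\end{equation}
for any choice of the $\beta_\fb$. By Lemma~\ref{lem:jump}, each $F_{m,\fc}$ is a polynomial of bounded degree.

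We compute this polynomial from \eqref{eq:F}, letting $\theta(x)$ tend to $0$ from above. Since $M$ is fixed, there are only $(\log (n+2))^{O(1)}$ possibilities for the ideal $\gamma\OO$. For each of them, only boundedly many generators contribute. Thus $F_{m,\fc}$ is found in polynomial time.

It remains to compute, for each monomial $P$ of bounded degree and each $\fc$, the sum of $P(\beta_\fb)$ over the $\fb$ in the inner sum of \eqref{eq:easy}. We start with $\fb=\OO$ and $\beta_\OO=1$, and adjoin the prime powers $p^e\,\|\,n_1$ one at a time. There are at most $e+1$ integral ideals $\fq$ of norm $p^e$. For each $\fq$ and each representative $\fc$, compute
\[
\fc\fq=\mu_{\fc,\fq}\,\fc^*,
\]
where $\fc^*$ is a representative, $\mu_{\fc,\fq}\in K_+$, and $\mu_{\fc,\fq}\equiv1\pmod{M^2}$. For $\fb\sim\fc$, choose $\beta_{\fb\fq}:=\beta_\fb\mu_{\fc,\fq}$.

Since $P$ is multiplicative, the new sums are linear combinations of the old ones with coefficients $P(\mu_{\fc,\fq})$. There are $O(\log n_1)$ steps, and all numbers involved have polynomial length.
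\end{proof}

\subsection{Non-vanishing jumps}\label{ss:hard}
We encode a subset sum instance in $r$ primes, and use one further prime to move exactly its solutions across a break.

\begin{proof}[Proof of Theorem~\ref{thm:main}~(2)]
A fixed multiple of $c(n)$ is a sum of efficiently computable integers, indexed by elements $\alpha$ of length $O(\log(n+2))$. It is therefore a difference of two functions in $\sP$. It remains to prove hardness.

Choose $v\in W$ and $\gamma_0\in K_+$ with $\JJ_{v,\gamma_0}\ne0$. This is possible because every lattice coset in $K$ meets $K_+$. Enlarge $M$ so that $\gamma_0$ is a unit away from $M$, and put
\[
m:=\mathrm N\gamma_0,\qquad F:=F_{m,\OO},\qquad t_0:=\theta(v)-\theta(\gamma_0),\qquad\Delta:=\Delta_{t_0}.
\]
By Lemma~\ref{lem:jump}, $\Delta\ne0$. Choose a rational $\eta\in(0,1)$ such that $F$ has no other break within distance $\eta$ of $t_0$. All of these data depend only on the series.

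\emph{Step 1: encoding an instance.}
By Lemma~\ref{lem:ss}, it suffices to find the number $Z$ of solutions of a balanced instance $(a_1,\dots,a_r;A)$, where $r=2h+1$. We may assume that $r$ is large. Put $\Sigma:=\sum_ia_i$ and
\[
\delta:=\frac{\eta}{20r\Sigma},\qquad\varepsilon:=\frac{\delta}{8^r},\qquad
\lambda:=\begin{cases}C\log(1/\varepsilon)&\text{if }K=\Q\times\Q,\\ \eta/(4r)&\text{if $K$ is a field,}\end{cases}
\]
where $C$ is a sufficiently large constant.

Let $t=\lambda+O(1)$. By Lemma~\ref{lem:primes}, we can find good elements $\pi$ with $|\theta(\pi)-t|\le\varepsilon$ and $\mathrm N\pi\ge1/\varepsilon$ in expected polynomial time. In the split case we take $X=e^t$. In the field case we take $X=\varepsilon^{-C}$ and $x=(e^{t/2},e^{-t/2})$. Only polynomially many digits of these real numbers are needed.

Choose good elements $\pi_1,\dots,\pi_r$ with distinct norms such that
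\[
|\theta(\pi_i)-\lambda-\delta a_i|\le\varepsilon.
\]
For $S\subseteq\{1,\dots,r\}$, put $\beta_S:=\prod_{i\in S}\pi_i\prod_{i\notin S}\pi_i'$. All the $\beta_S$ have the same norm $n_*$. Set
\[
t^\pm:=t_0+\lambda-\delta(2A-\Sigma)\pm\delta.
\]
We say that a good element $\pi$ has \emph{type $\pm$} if $\mathrm N\pi\nmid n_*$ and $|\theta(\pi)-t^\pm|\le\varepsilon$. For such $\pi$, the integral ideals of norm $n_*\mathrm N\pi$ are the ideals $\pi\beta_S\OO$ and their conjugates, each occurring once. Lemma~\ref{lem:unfold} gives
\begin{equation}\label{eq:query}
c(mn_*\mathrm N\pi)=\sum_SF(\pi\beta_S).
\end{equation}
We know the factorization of the argument, so this is an admissible query.

\emph{Step 2: crossing the break.}
If $\pi$ has type $\pm$, then
\begin{equation}\label{eq:position}
\theta(\pi\beta_S)-t_0=2(|S|-h)\lambda+\delta\big(2(a(S)-A)\pm1\big)+e,\qquad|e|\le(r+1)\varepsilon<\delta.
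\end{equation}
The last two terms have total absolute value at most $4\delta\Sigma=\eta/(5r)$, which is less than both $\lambda$ and $\eta$.

Suppose that $|S|\ne h$. Then \eqref{eq:position} has the sign of $|S|-h$ and absolute value greater than $\lambda$. In the split case, $\theta(\pi\beta_S)$ therefore lies beyond all breaks. In the field case, it lies within $\eta$ of $t_0$. In both cases it lies in one interval between breaks, which is the same for all $\pi$ of either type.

Suppose that $|S|=h$. Then $\theta(\pi\beta_S)$ lies within $\eta$ of $t_0$, and \eqref{eq:position} has the sign of the odd integer $2(a(S)-A)\pm1$. This sign depends on the type if and only if $a(S)=A$.

It follows that there are polynomials $P^+$ and $P^-$ of bounded degree such that \eqref{eq:query} equals $P^\pm(\pi)$ for all $\pi$ of type $\pm$. As the instance is balanced, they satisfy
\begin{equation}\label{eq:diff}
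P^+(x)-P^-(x)=\sum_{a(S)=A}\Delta(x\beta_S).
\end{equation}

\emph{Step 3: recovering the count.}
In the split case, queries at boundedly many elements $(p,1)$ of each type determine $P^\pm(x_1,1)$ by interpolation.

In the field case, we choose the query points successively. As long as some non-zero polynomial of the relevant degree vanishes at all points chosen so far, we choose the next point outside its zero set. After boundedly many steps, the values determine $P^\pm$.

In both cases we know $P^\pm(x_1,1)$ exactly. Write $\Delta(x)=\sum_jx_1^jd_j(x_2)$ and fix $j$ with $d_j\ne0$. By \eqref{eq:diff}, we know
\[
V:=\sum_{a(S)=A}\beta_{S,1}^{\,j}\,d_j(\beta_{S,2}).
\]
Let $\xi\in\R_{>0}^2$ be determined by $\mathrm N\xi=n_*$ and $\theta(\xi)=-\lambda+\delta(2A-\Sigma)$. For every solution $S$ we have $|\theta(\beta_S)-\theta(\xi)|\le r\varepsilon$. Hence the coordinates of $\beta_S$ and $\xi$ agree up to factors $1+O(r\varepsilon)$.

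Since $\theta(\xi)<0$, the coordinate $\xi_2\ge\sqrt{n_*}$ is large. Thus $d_j(\xi_2)\neq0$ and $d_j(\beta_{S,2})=(1+O(r\varepsilon))d_j(\xi_2)$. Using $Z\le2^r$, we obtain
\[
\frac{V}{\xi_1^j\,d_j(\xi_2)}=Z+O\!\left(r2^r\varepsilon\right)=Z+O\!\left(4^{-r}\right).
\]
Rounding gives $Z$. Randomness was used only to find good elements, and each of these is verified, so the algorithm never errs.
\end{proof}

\section{Proof of Corollary~\ref{cor:ab} and of Theorems~\ref{thm:rank} and~\ref{thm:Zw}}\label{sec:app}

We begin by computing the jump of the series \eqref{eq:g}.

\begin{proof}[Proof of Corollary~\ref{cor:ab}]
If $a=1$, the series is zero, so let $a\ge2$. We take $K=\Q\times\Q$ and the walls $v$ and $w$ with $\theta(v)=\log(b/a)$ and $\theta(w)=\log(ab)$. The weights are
\[
J_v=\tfrac12(ax_1-bx_2)^{\ell-1}\mathbf 1_{\Z^2},\qquad J_w=-\tfrac12(x_1-abx_2)^{\ell-1}\mathbf 1_{\Z^2},\qquad J_0=J_v+J_w.
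\]
The two elements of $G$ that fix $v$ send $x$ to $x$ and to $(bx_2/a,ax_1/b)$. The two that map $v$ to $w$ send $x$ to $(ax_1,x_2/a)$ and to $(bx_2,x_1/b)$.

Let $\chi_t$ be the indicator function of $t\Z\times t^{-1}\Z$. Since $\ell$ is even, we find
\begin{equation}\label{eq:Jab}
\JJ_v=\tfrac12(ax_1-bx_2)^{\ell-1}\left(\chi_1+\chi_{b/a}-\chi_{1/a}-\chi_b\right).
\end{equation}
For $s,t\in\Q_{>0}$, the value $\chi_t(s,s^{-1})$ is $1$ if $s=t$ and $0$ otherwise. So $\JJ_v=0$ if and only if $\{1,b/a\}=\{1/a,b\}$ as multisets. For $a\ge2$, this means $b=1$. Since $w\in Gv$, the jump $\JJ_w$ vanishes if and only if $\JJ_v$ does. Now apply Theorem~\ref{thm:main}.
\end{proof}

For $k\ge4$, the formulas of \cite{BPI} express $f_k$ as a non-linear polynomial in the $g_\ell$. We reach these series through a congruence.

\begin{lem}\label{lem:kummer}
For even $k\ge2$ and $n\ge1$, the coefficient $c_k(n)$ is an integer, and
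\[
c_k(n)\equiv c_2(n)\pmod6.
\]
\end{lem}

\begin{proof}
Integrality is proved in \cite{BPI}, and the following argument recovers it. The series $(q)_\infty R(\zeta;q)$ lies in $1+q\Z[\zeta^{\pm1}][\![q]\!]$. By induction on the power of $q$, it has a unique expansion
\[
(q)_\infty R(\zeta;q)=\prod_{d\ge1}\prod_{j\in\Z}\left(1-\zeta^jq^d\right)^{-e(d,j)}
\]
with integers $e(d,j)$, only finitely many of which are non-zero for each $d$. The symmetry $\zeta\mapsto\zeta^{-1}$ gives $e(d,-j)=e(d,j)$. Taking logarithms, setting $\zeta=e^z$, and comparing with \eqref{eq:f}, we obtain
\[
c_k(n)=\sum_{ds=n}\sum_{j\ge1}e(d,j)\,j^ks^{k-1}.
\]
The claim follows, since $j^ks^{k-1}\equiv j^2s\pmod6$ for even $k\ge2$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:rank}]
(1) By Lemma~\ref{lem:kummer}, we may take $k=2$. The parity of $c_2(n)$ is computable with a $\pP$ oracle by \eqref{eq:g}.

For hardness, apply Steps 1 and 2 of Subsection~\ref{ss:hard} to $g_{2,3,2}$, with $M=6$, $\gamma_0=(1,1)$, and $v$ as in \eqref{eq:Jab}. Then $F(x)=\Phi_{\gamma_0}(x)+\Phi_{\gamma_0}(x')$, so $P^+$ and $P^-$ have integer coefficients. Moreover, $\Delta(x)=2x_1-3x_2$.

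Choose $\pi^\pm$ of type $\pm$. These elements and all the $\beta_S$ are congruent to $(1,1)$ modulo $6$. By \eqref{eq:diff},
\[
c_2\!\left(n_*\mathrm N\pi^+\right)-c_2\!\left(n_*\mathrm N\pi^-\right)\equiv P^+(1,1)-P^-(1,1)\equiv-Z\pmod6.
\]
Thus two parity queries determine the parity of $Z$. The reductions leading to the balanced instance preserve the number of solutions, so (1) follows.

(2) Up to its constant term, $h$ is a wall series. It is obtained from $g_{2,3,\ell}$ by replacing the power $X^{\ell-1}$ in both sums of \eqref{eq:g} by $U(X,nm)$, for a non-zero polynomial $U$ that is odd in $X$. The computation of \eqref{eq:Jab} gives
\[
\JJ_{v,(1,1)}(x)=\tfrac12U(2x_1-3x_2,\,x_1x_2).
\]
This is non-zero, because $2x_1-3x_2$ and $x_1x_2$ are algebraically independent. Theorem~\ref{thm:main} gives the first claim, and Theorem~\ref{thm:EC} then gives the second.
\end{proof}

Finally, we express Zwegers' correction term through the jumps.

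\begin{proof}[Proof of Theorem~\ref{thm:Zw}]
There is an identification of $(\Q^2,Q)$ with $(K,t\mathrm N)$ for some $K$ and some $t\in\Q_{>0}$. Let $w_j$ be the rational ray orthogonal to $\mathbf c_j$. If $w_1=w_2$, then $\vartheta=\widehat\vartheta=0$, so assume that $w_1\ne w_2$. For a rational ray $w$, put
\[
L_w(x):=\sqrt t\left(e^{-\theta(w)/2}x_1-e^{\theta(w)/2}x_2\right).
\]
Then $B(\mathbf c_j,x)/\sqrt{-Q(\mathbf c_j)}=\pm L_{w_j}(x)$. The sign is the same for both $j$, because $B(\mathbf c_1,\mathbf c_2)<0$. After replacing $\vartheta$ by $-\vartheta$ if necessary, we may take it to be $+$. On $K_+$ we have $\sgn L_w(x)=\sgn(\theta(x)-\theta(w))$. Moreover,
\begin{equation}\label{eq:L}
L_w(gx)=\det(g)L_v(x)\qquad\text{if }gv=w.
\end{equation}

Let $J(\nu):=e^{2\pi iB(\nu,\mathbf b)}\mathbf 1_{\mathbf a+\Z^2}(\nu)$, and put
\[
J_{w_1}(\alpha):=J(\alpha)-J(-\alpha),\qquad J_{w_2}:=-J_{w_1}.
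\]
Only $\nu\in\pm K_+$ contribute to \eqref{eq:Zw}. Hence $\vartheta$ is the wall series with these weights, in the variable $q^t$. Its weights lie in a fixed cyclotomic field, and we apply Theorem~\ref{thm:main} to their coordinates in a basis over $\Q$.

The function $\rho(u):=E(u\sqrt y)-\sgn(u)$ is odd and satisfies $|\rho(u)|\le e^{-\pi yu^2}$. Since $\frac12L_w^2+t\mathrm N$ is positive definite, the following sums converge absolutely. Using \eqref{eq:L}, we obtain
\[
\widehat\vartheta-\vartheta=\frac12\sum_{w\in W}\sum_{\alpha\in K}J_w(\alpha)\rho\big(L_w(\alpha)\big)q^{t\mathrm N\alpha}
=\frac14\sum_v\sum_{\alpha\in K}\JJ_v(\alpha)\rho\big(L_v(\alpha)\big)q^{t\mathrm N\alpha},
\]
where $v$ runs through representatives of the walls modulo $G$. If $\widehat\vartheta\ne\vartheta$, then some jump is non-zero, and Theorem~\ref{thm:main}~(2) applies.

If $\widehat\vartheta=\vartheta$, then $\vartheta$ is a holomorphic modular form of weight one on a congruence subgroup, since its coefficients grow at most polynomially. After rescaling $\tau$, it is a linear combination of dilates of Eisenstein series and newforms. By Deligne and Serre \cite{DS}, their Hecke eigenvalues at good primes are traces of Frobenius elements in a fixed number field. These can be computed in expected polynomial time by factoring a fixed polynomial modulo the prime. The Hecke relations then give all coefficients.
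\end{proof}

\section{Examples}\label{sec:ex}
\begin{enumerate}[leftmargin=*]
\item For odd $n$ and every even $k\ge2$, Lemma~\ref{lem:kummer} and \eqref{eq:g} give
\[
c_k(n)\equiv\#\left\{d\mid n:\ \tfrac32n<d^2<6n\right\}\pmod2.
\]
For $n=3,5,7$, the right-hand side is $1,1,0$. This agrees with the values $c_2(n)=3,7,10$ and $c_4(n)=15,139,406$ in \cite{BPI}.

\item Walls alone do not cause hardness. Interchanging $n$ and $m$ in the second sum of \eqref{eq:g} shows that the $n$-th coefficient of $g_{a,1,2}$ is $(a-1)\sum_{d\mid n}d$.

\item Let $H$ denote the Hurwitz class number, with $H(0)=-\frac1{12}$. The Kronecker--Hurwitz relation reads
\[
\sum_{t^2\le4n}H\!\left(4n-t^2\right)=\sum_{de=n}\max(d,e).
\]
The right-hand side has the single wall $x_1=x_2$, with jump $(x_1-x_2)\mathbf 1_{\Z^2}$. This class number sum is therefore $\sP$-complete.

\item By \cite[Chapter 4]{Zw}, each of Ramanujan's seventh order mock theta functions, multiplied by $(q)_\infty$ and a monomial, is a series \eqref{eq:Zw} with $\widehat\vartheta\ne\vartheta$. In particular, the coefficient function of
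\[
(q)_\infty\sum_{n\ge0}\frac{q^{n^2}}{(1-q^{n+1})\cdots(1-q^{2n})}
\]
is $\sP$-complete.
\end{enumerate}

\section{Questions for future research}\label{sec:q}
\begin{enumerate}[leftmargin=*]
\item Is the coefficient function of every non-quasimodular polynomial in the $f_k$ and the Eisenstein series $\sP$-complete? Our reduction uses that \eqref{eq:query} is piecewise polynomial in $\pi$, and we have no substitute for this property for products.
\item What is the complexity of the coefficients of a mock theta function modulo a fixed prime? Multiplying by a theta function involves about $\sqrt n$ coefficients, so our results do not transfer.
\item Can the reductions be made deterministic? It would suffice to construct the good elements of Subsection~\ref{ss:hard} in deterministic polynomial time.
\end{enumerate}

\begin{thebibliography}{99}
\bibitem{AKS} M. Agrawal, N. Kayal, and N. Saxena, \emph{PRIMES is in P}, Ann. of Math. \textbf{160} (2004).
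\bibitem{AGOS} T. Amdeberhan, M. Griffin, K. Ono, and A. Singh, \emph{Traces of partition Eisenstein series}, Forum Math. \textbf{37} (2025).
\bibitem{BC} E. Bach and D. Charles, \emph{The hardness of computing an eigenform}, Contemp. Math. \textbf{463} (2008).
\bibitem{BPI} K. Bringmann, B. Pandey, and J.-W. van Ittersum, \emph{Eisenstein--type series associated to partition ranks}, arXiv:2504.07713.
\bibitem{BPI2} K. Bringmann, B. Pandey, and J.-W. van Ittersum, \emph{False and partial Eisenstein series related to unimodal sequences}, arXiv:2601.19441.
\bibitem{Coh} H. Cohen, \emph{A course in computational algebraic number theory}, Springer, 1993.
\bibitem{Col} M. Coleman, \emph{The distribution of points at which norm-forms are prime}, J. Number Theory \textbf{41} (1992).
\bibitem{DS} P. Deligne and J.-P. Serre, \emph{Formes modulaires de poids 1}, Ann. Sci. \'Ecole Norm. Sup. \textbf{7} (1974).
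\bibitem{Duk} W. Duke, \emph{Some problems in multidimensional analytic number theory}, Acta Arith. \textbf{52} (1989).
\bibitem{Dys} F. Dyson, \emph{Some guesses in the theory of partitions}, Eureka \textbf{8} (1944).
\bibitem{EC} B. Edixhoven and J.-M. Couveignes (eds.), \emph{Computational aspects of modular forms and Galois representations}, Ann. of Math. Stud. \textbf{176}, Princeton University Press, 2011.
\bibitem{KKL} S.-Y. Kang, B. Kim, and C. Lee, \emph{Moments of partition statistics, Bell polynomials and Eisenstein-type series}, arXiv:2605.30801.
\bibitem{Mon} H. Montgomery, \emph{Topics in multiplicative number theory}, Lecture Notes in Math. \textbf{227}, Springer, 1971.
\bibitem{Rau} K. Rausch, \emph{Mock modular forms from the $k$-rank moments}, arXiv:2510.04708.
\bibitem{Sch} R. Schoof, \emph{Elliptic curves over finite fields and the computation of square roots mod $p$}, Math. Comp. \textbf{44} (1985).
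\bibitem{Sim} J. Simon, \emph{On the difference between one and many}, Lecture Notes in Comput. Sci. \textbf{52}, Springer, 1977.
\bibitem{Tod} S. Toda, \emph{PP is as hard as the polynomial-time hierarchy}, SIAM J. Comput. \textbf{20} (1991).
\bibitem{Val} L. Valiant, \emph{The complexity of enumeration and reliability problems}, SIAM J. Comput. \textbf{8} (1979).
\bibitem{Zw} S. Zwegers, \emph{Mock theta functions}, Ph.D. thesis, Utrecht University, 2002.
\end{thebibliography}

\end{document}
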